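\documentclass[11pt,twoside,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\p}{\partial}
\newcommand{\Gg}{\Gamma_{\mathrm{gain}}}
\newcommand{\lv}{\langle v\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{BV-regularity of the Boltzmann equation\\
in Non-Convex Domains by Doubling of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Guo, Kim, Tonon and Trescases, the Boltzmann equation with the diffuse boundary condition propagates bounded variation in every bounded $C^2$ domain. We give a short, self-contained proof of this theorem, including its boundary estimate. The proof compares the solution along pairs of nearby characteristics and uses a weight in Green's identity. It needs neither a cut-off near the singular set nor a double iteration.
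\end{abstract}

\section{Introduction}

Walls limit the regularity of solutions to the Boltzmann equation
\begin{equation}\label{Boltzmann}
\p_tF+v\cdot\nabla_xF=Q(F,F),
\end{equation}
which governs the density $F(t,x,v)\ge0$ of a dilute gas on $U:=\Omega\times\R^3$. We treat hard potentials with angular cutoff:
\[
Q(F_1,F_2)(v)=\int_{\R^3}\int_{\Sph}B\,\big[F_1(u')F_2(v')-F_1(u)F_2(v)\big]\ud\omega\ud u,
\qquad B=|v-u|^\kappa q_0(\alpha).
\]
Here $u'=u+[(v-u)\cdot\omega]\omega$, $v'=v-[(v-u)\cdot\omega]\omega$, and $\alpha$ is the angle between $v-u$ and $\omega$. We assume $0\le\kappa\le1$ and $0\le q_0(\alpha)\le C|\cos\alpha|$, and we set $\mu(v)=e^{-|v|^2/2}$.

The set $\Omega\subset\R^3$ is open, bounded and of class $C^2$: near each boundary point it is, in suitable coordinates, the region above a $C^2$ graph. Let $n(x)$ be the outward unit normal and put
\[
a(x,v):=n(x)\cdot v,\qquad a_\pm:=\max\{\pm a,0\}.
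\]
The phase boundary $\gamma=\p\Omega\times\R^3$ consists of the \textit{incoming set} $\gamma_-=\{a<0\}$, the \textit{outgoing set} $\gamma_+=\{a>0\}$ and the \textit{grazing set} $\gamma_0=\{a=0\}$. On $\gamma_-$ we impose the \textit{diffuse boundary condition}
\begin{equation}\label{diffuse}
F(t,x,v)=c_\mu\,\mu(v)\int_{\R^3}F(t,x,u)\,a_+(x,u)\ud u,
\qquad c_\mu\int_{\R^3}\mu\,a_+\ud u=1 .
\end{equation}

In convex domains, continuity away from $\gamma_0$ was proved in \cite{Guo10} and weighted $C^1$ estimates in \cite{GKTT1}. In non-convex domains discontinuities do form, and they travel along the \textit{singular set} of characteristics issuing from $\gamma_0$ \cite{Kim11}. Guo, Kim, Tonon and Trescases \cite{GKTT2} proved that solutions nevertheless have bounded variation, and observed that this is optimal because the singular set has codimension one. Their proof has two long parts. One constructs cut-off functions which vanish near the singular set and are bounded in $W^{1,1}$, both in $U$ and on $\gamma_-$. The other is a trace theorem obtained by a double iteration and a covering lemma. This scheme was adapted to neutron transport in \cite{GY}, and we know of no other proof. (For specular reflection outside an obstacle, H\"older estimates are available \cite{KL,AL}.) Our purpose is to prove the theorem of \cite{GKTT2} without either part.

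\vspace{4pt}

We write $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the norms of $L^1(U)$, $L^\infty(U)$. We write $|\cdot|_{\gamma,1}$, $|\cdot|_{\gamma_\pm,1}$ for the $L^1$ norms on $\gamma$, $\gamma_\pm$ with respect to $\mathrm d\gamma=|a|\ud S_x\ud v$. Further, $\lv=(1+|v|^2)^{1/2}$ and
\[
\|f\|_{BV}=\|f\|_1+\sup\Big\{\int_Uf\operatorname{div}\varphi:\ \varphi\in C^1_c(U;\R^6),\ |\varphi|\le1\Big\}.
\]
Let $\Gamma(f)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu f)$, let $f_\gamma$ be the trace of $f=F/\sqrt\mu$ on $\gamma$, and let $\nabla_\tau$ be the gradient along $\p\Omega$. As in \cite{GKTT1,GKTT2}, the normal derivative on $\gamma\setminus\gamma_0$ is read from the equation:
\begin{equation}\label{normal}
\nabla_xf_\gamma:=\nabla_\tau f_\gamma+\frac na\,\big\{\Gamma(f_\gamma)-\p_tf_\gamma-v\cdot\nabla_\tau f_\gamma\big\}.
\end{equation}
Measures of the form $\nabla_{x,v}f_\gamma\ud\gamma$ are extended by zero to $\gamma_0$, where the density of $\mathrm d\gamma$ vanishes.

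\begin{theorem}\label{main}
Let $\Omega$ and $Q$ be as above. Suppose that $F_0=\sqrt\mu f_0\ge0$, that $f_0\in BV(U)$, and that $M_0:=\|e^{\theta|v|^2}f_0\|_\infty<\infty$ for some $0<\theta<\frac14$. Then \eqref{Boltzmann}--\eqref{diffuse} has a solution $F=\sqrt\mu f\ge0$ with initial datum $F_0$ on $[0,T]$, where $T=c/(1+M_0)$, and
\begin{equation}\label{est_bulk}
\|f(t)\|_{BV}\le C\big(\|f_0\|_{BV}+M_0\big)\qquad\text{for all }0\le t\le T.
\end{equation}
Moreover $f_\gamma$ has locally bounded variation on $(0,T)\times(\gamma\setminus\gamma_0)$, and $\sigma:=\nabla_{x,v}f_\gamma\ud\gamma\ud t$ is a Radon measure with
\begin{equation}\label{est_bdry}
|\sigma|\big((0,T)\times\gamma\big)\le C\big(\|f_0\|_{BV}+M_0\big).
\end{equation}
The constants $c,C>0$ depend only on $\Omega$, $\theta$ and $B$.
\end{theorem}

This is Theorem 1 of \cite{GKTT2}, with a linear function of $M_0$ in place of a polynomial. We deduce it from an estimate for any nonnegative solution with a Gaussian bound (Proposition \ref{apriori}). That estimate can be restarted, so $BV$ regularity lasts as long as the Gaussian bound does.

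\begin{remark}\label{slices}
The Radon measure on $\p\Omega\times\R^3$ in \cite{GKTT2} is to be understood as $A\mapsto\sigma((0,T)\times A)$. The time integral is left implicit in the arXiv statement, but it is what the proof there estimates, and it is explicit in \cite{GY}. It cannot be dropped, since already the trace of $f_0$ need not have any derivative. We shall also see that, for almost every $t$, $\sigma_t:=(\nabla_\tau,\nabla_v)f_\gamma(t)\ud\gamma$ is a Radon measure on $\gamma$, and that $\int_0^T|\sigma_t|(\gamma)\ud t$ obeys the bound in \eqref{est_bdry}.
\end{remark}

With $D:=\p_t+v\cdot\nabla_x$, the problem for $f$ reads
\begin{equation}\label{eq_f}
Df=\Gamma(f)=\Gg(f,f)-\nu[f]f\quad\text{in }U,\qquad f=\sqrt\mu\,z[f]\quad\text{on }\gamma_-,
\end{equation}
where
\begin{gather*}
\Gg(f_1,f_2)(v)=\iint B\sqrt{\mu(u)}\,f_1(u')f_2(v')\ud\omega\ud u,\qquad
\nu[f](v)=\iint B\sqrt{\mu(u)}\,f(u)\ud\omega\ud u,\\
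z[f](t,x)=c_\mu\int_{\R^3}f\sqrt\mu\,a_+\ud v .
\end{gather*}

Let us outline the argument. If $f$ were smooth, Green's identity would give
\begin{equation}\label{formal}
\|\nabla f(t)\|_1+\int_0^t|\nabla f|_{\gamma_+,1}\le\|\nabla f_0\|_1+\int_0^t|\nabla f|_{\gamma_-,1}+\text{bulk terms}.
\end{equation}

The first obstacle is that $\nabla f$ need not be a function. We replace $|\nabla f|$ by an \textit{$\e$-oscillation} $W$, the average of $|f(t,p_*)-f(t,p)|/\e$ over points $p_*\in U$ near $p=(x,v)$. It is finite whenever $f$ is bounded, and it makes sense on $\gamma$. We let the averaging region move with the free flow, and then $W$ satisfies the analogue of \eqref{formal} (Section \ref{sec_osc}). The singular set plays no role in this computation.

The second obstacle is that the incoming term must be bounded by the outgoing one with a constant less than one. On $\gamma_-$, the function $W$ only involves $f$ in a layer of width $O(\e)$. There we subtract from $f$ a Lipschitz approximation of $\sqrt\mu\,z[f]$ and apply Green's identity to the incoming velocities alone. Curvature lets outgoing particles become incoming inside the layer, but their flux is only $O(\e)$. The small constant comes from a weight $\phi$ which is at least $\mu^{1/4}$ on $\gamma_+$ and is $O(\delta)$ on average on $\gamma_-$ (Section \ref{sec_trace}). The same weight gives local existence in a few lines (Appendix).

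The tools have well-known sources. Doubling of variables is due to Kruzhkov \cite{Kr} and was brought to bounded domains in \cite{BLN}. Functionals like $\|W\|_1$ were studied in \cite{BBM}, and weighted versions are propagated in \cite{BJ}. Mollification along the free flow is standard in kinetic theory, as are multipliers depending on $n\cdot v$; see \cite{Mi}, the weights for Maxwell boundary conditions in \cite{CM}, and the boundary layer multipliers in \cite{NV}. The scheme \eqref{formal} and the use of the small measure of almost grazing velocities come from \cite{GKTT1,GKTT2}. Our collision estimate and the time-dependent Gaussian in the Appendix follow \cite{GKTT1}. We use no result of these papers.

\section{Preliminary}

Throughout, $0<T\le1$ and $0<\vartheta<\frac14$ are fixed, and $w(v):=e^{-\vartheta|v|^2/2}\ge\mu^{1/4}(v)$. Constants $C$, and those implicit in $\lesssim$, depend only on $\Omega$, $\vartheta$ and $B$. Constants $C_\delta$ may also depend on $\delta$. None depends on $\e$.

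Let $d$ be the signed distance to $\p\Omega$, positive in $\Omega$. Since $\p\Omega$ is compact and $C^2$, there is $0<r_0<1$ such that $d$ is $C^2$ on $\{|d|<2r_0\}$ and $(x,s)\mapsto x-sn(x)$ is a $C^1$ diffeomorphism from $\p\Omega\times(-2r_0,2r_0)$ onto this set \cite[Lemma 14.16 and its proof]{GT}. Let $\pi$ be the nearest point projection onto $\p\Omega$. We extend $n$ to a compactly supported $C^1$ field equal to $-\nabla d$ on $\{|d|\le r_0\}$, which also extends $a$. For $0<r<r_0$, $y\in\R^3$ and $\psi\ge0$ on $\p\Omega$,
\begin{equation}\label{geom}
\int_{|d|<r}\psi(\pi(x))\ud x\lesssim r\int_{\p\Omega}\psi\ud S,\qquad
\int_{\p\Omega}\1_{|x-y|<r}\ud S_x\lesssim r^2 .
\end{equation}
Where $|d|<r_0$ we have $|n|=1$, and for every $r>0$
\begin{equation}\label{slab}
Dd=-a,\qquad|Da|\lesssim|v|^2,\qquad\int_{|a|\le r}\lv^2w\ud v\lesssim r .
\end{equation}

Let $S_t(x,v)=(x+tv,v)$. For $0\le t\le1$ this linear map has determinant one, and $S_t$, $S_t^{-1}$ have norm at most $2$. A \textit{characteristic} is a line $s\mapsto(s,S_sp)$, and ``almost every characteristic'' refers to Lebesgue measure in $p\in\R^6$.

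\begin{definition}
A Borel function $g$ on $[0,T]\times\bar U$ is \emph{admissible} if, along almost every characteristic, it is absolutely continuous on each closed time interval spent in $\bar U$, and if $g$ and its derivative $Dg$ along characteristics are bounded by a Gaussian in $v$. A \emph{solution} is an admissible $f$ satisfying \eqref{eq_f} almost everywhere.
\end{definition}

If $g$ is admissible, then so is $|g|$, and $D|g|=\sgn(g)Dg$ almost everywhere.

\begin{lemma}[Green's identity]\label{Green}
If $g$ is admissible and $0\le t_0\le t_1\le T$, then
\[
\int_Ug(t_1)+\int_{t_0}^{t_1}\!\!\int_\gamma g\,a\ud S_x\ud v\ud s=\int_Ug(t_0)+\int_{t_0}^{t_1}\!\!\int_UDg .
\]
\end{lemma}

\begin{proof}
For fixed $v$, the map $(s,x)\mapsto x-sv$ from $[0,T]\times\p\Omega$ to $\R^3$ has Jacobian $|a|$. By the area formula, almost every characteristic meets $\gamma$ finitely often and never meets $\gamma_0$. Also, integrating over characteristics the sum of the values of a function at these crossings gives its integral against $\mathrm d\gamma\ud s$. Apply the fundamental theorem of calculus on the intervals spent in $\bar U$, and integrate over characteristics.
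\end{proof}

Applied to $f$ times a test function, Lemma \ref{Green} shows that a solution is a distributional solution whose trace $f_\gamma$ is its restriction to $\gamma$.

\begin{lemma}\label{weight}
For $0<\delta<1$ let
\[
\phi(x,v):=\delta+\mu^{1/4}(v)\,\min\big\{1,(1+a/\delta)_+\big\}.
\]
Then $\delta\le\phi\le2$, and $\phi\ge\mu^{1/4}$ where $a\ge0$. The function $\phi$ is Lipschitz, with $\lv|\nabla_x\phi|+|\nabla_v\phi|\le C_\delta$, and
\begin{equation}\label{small}
\int_{a<0}\phi\,\mu^{1/4}\ud v\lesssim\delta\qquad\text{whenever }|d(x)|<r_0 .
\end{equation}
\end{lemma}

\begin{proof}
The pointwise bounds are immediate. On $\{a<0\}$ we have $\phi\le\delta+\1_{|a|\le\delta}$, so \eqref{small} follows from \eqref{slab}.
\end{proof}

From here to the end of Section \ref{sec_osc}, $f$ is an admissible function with
\begin{equation}\label{standing}
|f|\le Me^{-\vartheta|v|^2},\qquad|Df|\le N\lv e^{-\vartheta|v|^2},
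\end{equation}
and $0<4\e<r_0$. We write $p=(x,v)$, $p_*=(x_*,v_*)$ and $f_*=f(t,p_*)$.

\begin{definition}
The \emph{$\e$-oscillation} of $f$ at $(t,p)\in[0,T]\times\bar U$ is
\[
W(t,p):=\int_UK_t(p,p_*)\,|f(t,p)-f(t,p_*)|\ud p_*,\qquad
K_t(p,p_*):=\e^{-7}\,\1_{|S_t^{-1}(p_*-p)|<2\e}.
\]
\end{definition}

The kernel $K_t$ is symmetric, it is supported in $|p-p_*|<4\e$, and it is constant when $p$ and $p_*$ both move along characteristics. In particular
\begin{equation}\label{crude}
\int K_t\ud p_*\lesssim\e^{-1},\qquad W\lesssim\e^{-1}Mw .
\end{equation}

Fix $\rho\in C_c^\infty(\R^6)$, nonnegative, of integral one and supported in $\{|q|<\frac12\}$. Let $\rho_\e(q)=\e^{-6}\rho(q/\e)$ and
\[
f^\e(t,p):=\int_U\rho_\e\big(S_t^{-1}(p_*-p)\big)f(t,p_*)\ud p_* .
\]
For $p\in\gamma$ let $p^\e:=(x-\e n(x),v)$ and $f^\e_\gamma(t,p):=f^\e(t,p^\e)$.

\begin{lemma}\label{mollify}
On $\{d\ge\e\}$ the function $f^\e$ is smooth in $p$, Lipschitz in $t$, and satisfies $Df^\e=(Df)^\e$. Moreover
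\begin{align}
|\nabla_{x,v}f^\e(t,p)|&\lesssim W(t,p)&&\text{if }d(x)\ge\e,\label{moll_bulk}\\
\e^{-1}|f^\e(t,p^\e)-f(t,p)|+|\nabla_{x,v}f^\e(t,p^\e)|&\lesssim W(t,p)&&\text{if }p\in\gamma.\label{moll_bdry}
\end{align}
Consequently, on $\gamma$,
\begin{equation}\label{moll_trace}
|f^\e_\gamma|\lesssim Mw,\qquad|\nabla_\tau f^\e_\gamma|+|\nabla_vf^\e_\gamma|\lesssim W,\qquad|\p_tf^\e_\gamma|\lesssim|v|W+Nw .
\end{equation}
\end{lemma}

\begin{proof}
If $d(x)\ge\e$, the kernel $\rho_\e(S_t^{-1}(p_*-p))$ has compact support in $U$ as a function of $p_*$. It is annihilated by $\p_t+v\cdot\nabla_x+v_*\cdot\nabla_{x_*}$. Lemma \ref{Green}, applied in $p_*$ to its product with $f_*$, gives $\p_tf^\e=(Df)^\e-v\cdot\nabla_xf^\e$.

The kernel has integral one and its gradient has integral zero, so we may subtract the constant $f(t,p)$ from $f_*$ in estimating the left sides of \eqref{moll_bulk} and \eqref{moll_bdry}. Whether it is centred at $p$ or at $p^\e$, the kernel is bounded by $C\e K_t(p,p_*)$ and its gradient by $CK_t(p,p_*)$, because $|S_t^{-1}(p^\e-p)|=\e$. This proves both bounds. The chain rule and \eqref{standing} give \eqref{moll_trace}.
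\end{proof}

\section{Trace Theorem via a Boundary Layer Estimate}\label{sec_trace}

\begin{proposition}\label{trace}
Suppose that $f$ satisfies \eqref{standing} and that $f=\sqrt\mu\,z[f]$ on $\gamma_-$. Then for $0\le t\le T$ and $0<\delta<1$,
\[
\int_0^t|\phi W|_{\gamma_-,1}\le C\delta\int_0^t|\phi W|_{\gamma_+,1}+C_\delta(M+tN).
\]
\end{proposition}

We first control the incoming flux in the layer $U_r:=\{(x,v)\in U:d(x)<r\}$.

\begin{lemma}\label{layer}
Let $0<r<r_0$, and let $g$ be admissible on the closure of $U_r$, with $|g|\lesssim Mw$. Then
\[
\frac1r\int_0^t\!\!\int_{U_r}\phi\,a_-|g|\le\int_0^t|\phi g|_{\gamma_-,1}+\int_0^t\!\!\int_{U_r\cap\{a<0\}}\phi\,|Dg|+C_\delta Mr .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{layer}}]
Put $\beta=\min\{1,a_-/r\}$ and $\Phi=(r-d)_+\phi\beta$. Then $\Phi$ vanishes where $a\ge0$ or $d\ge r$, and $0\le\Phi\le r\phi$. By \eqref{slab}, on $U_r$,
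\[
D\Phi=-a_-\phi\beta+(r-d)D(\phi\beta),\qquad|D(\phi\beta)|\le C_\delta+Cr^{-1}|v|^2\1_{|a|\le r}.
\]
Apply Lemma \ref{Green} to $\Phi|g|$, discard the nonnegative term at time $t$, and divide by $r$:
\[
\frac1r\int_0^t\!\!\int_{U_r}\phi\,a_-\beta|g|\le\int_0^t|\phi g|_{\gamma_-,1}+\int_0^t\!\!\int_{U_r\cap\{a<0\}}\phi|Dg|
+2\int_{U_r}|g(0)|+\int_0^t\!\!\int_{U_r}|g|\,|D(\phi\beta)| .
\]
By \eqref{slab}, $\int w\,|D(\phi\beta)|\ud v\le C_\delta$. Since $\{0<d<r\}$ has volume $O(r)$, the last two terms are at most $C_\delta Mr$. Finally $a_-(1-\beta)\le r$, so removing $\beta$ from the left side costs at most $CMr$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{trace}}]
\textit{Approximation of $z[f]$:} On $[0,T]\times\p\Omega$ define
\[
z^\e:=z[f^\e_\gamma],\qquad m:=\e^{-1}\big|z^\e-z[f]\big|+|\p_tz^\e|+|\nabla_\tau z^\e|,\qquad E:=\int_0^t\!\!\int_{\p\Omega}m .
\]
The factor $a_+$ is Lipschitz in $x$ with constant $C|v|$, and $\lv\sqrt\mu\lesssim\phi$ on $\gamma_+$. By \eqref{moll_bdry} and \eqref{moll_trace}, $z^\e$ is therefore Lipschitz, $|z^\e|\lesssim M$, and $m\lesssim\int\phi Wa_+\ud v+M+N$. Hence
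\begin{equation}\label{E}
E\lesssim\int_0^t|\phi W|_{\gamma_+,1}+M+tN .
\end{equation}
For $|d|<r_0$ set $Z(t,x):=z^\e(t,\pi(x))$, so that $|\p_tZ|+|\nabla Z|\lesssim m(t,\pi(x))$. On the part of this region in $\bar U$ set $g:=f-\sqrt\mu\,Z$. Then
\[
|g|\lesssim Mw,\qquad|Dg|\lesssim Nw+\mu^{1/4}\,m(t,\pi(x)),\qquad|g|\le\e\sqrt\mu\,m\ \text{ on }\gamma_-,
\]
the last bound being the boundary condition. Using \eqref{small}, and then Lemma \ref{layer} with $r=4\e$ together with \eqref{geom} and \eqref{small}, we get
\begin{equation}\label{g}
\frac1\e\int_0^t|\phi g|_{\gamma_-,1}\lesssim\delta E,\qquad
\frac1{\e^2}\int_0^t\!\!\int_{U_{4\e}}\phi\,a_-|g|\le C\delta E+C_\delta(M+tN).
\end{equation}

\textit{Splitting of $W$:} For $p\in\gamma_-$ and $p_*\in U$ with $|p-p_*|<4\e$, omitting the time variable,
\[
|f(p)-f(p_*)|\le|g(p)|+|g(p_*)|+\sqrt{\mu(v)}\,|Z(x_*)-Z(x)|+C\e Mw(v).
\]
Multiply by $\e^{-7}(\phi a_-)(p)$ and integrate over these $p,p_*$ and over $(0,t)$. This gives $\int_0^t|\phi W|_{\gamma_-,1}\le I_1+I_2+I_3+I_4$. The ball of $p_*$ has volume $O(\e^6)$, so $I_4\lesssim M$, and $I_1\lesssim\delta E$ by \eqref{g}.

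\textit{Estimate of $I_2$:} We have $(\phi a_-)(p)\le(\phi a_-)(p_*)+C_\delta\e\langle v_*\rangle$. For fixed $p_*$, the set of $p\in\gamma$ with $|p-p_*|<4\e$ has measure $O(\e^5)$ by \eqref{geom}, and it is empty unless $p_*\in U_{4\e}$. Thus, by \eqref{g},
\[
I_2\le\frac C{\e^2}\int_0^t\!\!\int_{U_{4\e}}\big(\phi a_-+C_\delta\e\lv\big)|g|\le C\delta E+C_\delta(M+tN).
\]

\textit{Estimate of $I_3$:} Let $r=4\e$. Integration along segments gives
\[
\int_{|y-x|<r}|Z(y)-Z(x)|\ud y\le r\int_0^1\lambda^{-3}\int_{|y-x|<\lambda r}|\nabla Z(y)|\ud y\ud\lambda .
\]
By the two bounds in \eqref{geom}, the integral over $x\in\p\Omega$ of the inner integral on the right is at most $C(\lambda r)^3\int_{\p\Omega}m$. Integrating first in $v_*$, and in $v$ by \eqref{small}, we find
\[
I_3\lesssim\delta\,\e^{-4}\int_0^t\!\!\int_{\p\Omega}\int_{|y-x|<r}|Z(y)-Z(x)|\lesssim\delta E .
\]
Adding the four estimates and inserting \eqref{E} proves the proposition.
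\end{proof}

\section{$\e$-Oscillation along Pairs of Characteristics}\label{sec_osc}

In this section we prove the rigorous form of \eqref{formal} and bound its initial term.

\begin{lemma}\label{doubling}
Let $J(t,p,p_*):=\sgn(f-f_*)\,\big(Df-(Df)_*\big)$. For $0\le t\le T$,
\begin{multline*}
\|\phi W(t)\|_1+2\int_0^t|\phi W|_{\gamma_+,1}\le2\|W(0)\|_1+2\int_0^t|\phi W|_{\gamma_-,1}\\
+C_\delta\Big(M+\int_0^t\|W\|_1\Big)+2\int_0^t\!\!\iint_{U\times U}K_s\,J_+ .
\end{multline*}
\end{lemma}

\begin{proof}
Let $p(s)$ follow a characteristic along which $f$ is absolutely continuous, during a closed time interval spent in $\bar U$. Since $K_s(p(s),\cdot)$ is constant along characteristics, the function
\[
(s,p_*)\mapsto K_s(p(s),p_*)\,\big|f(s,p(s))-f(s,p_*)\big|
\]
is admissible on that interval, with derivative $K_sJ$. Lemma \ref{Green} in the variable $p_*$ shows that $W$ is admissible and that
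\[
DW(s,p)=\int_UK_sJ\ud p_*-\int_\gamma K_s\,|f-f_*|\,a(p_*)\ud S_{x_*}\ud v_* .
\]
Multiply by $\phi(p)$ and integrate over $p\in U$. By the symmetry of $K_s$, the Lipschitz bound on $\phi$, and \eqref{crude}, for $p_*\in\gamma$ we have
\[
\Big|\int_U\phi(p)K_s|f-f_*|\ud p-(\phi W)(s,p_*)\Big|\le C_\delta\,\e\,W(s,p_*)\le C_\delta Mw(v_*).
\]
Therefore
\[
\int_U\phi\,DW\le2\iint_{U\times U}K_sJ_+-|\phi W|_{\gamma_+,1}+|\phi W|_{\gamma_-,1}+C_\delta M .
\]
Insert this in Green's identity for $\phi W$, and use $|D\phi|\le C_\delta$.
\end{proof}

\begin{lemma}\label{initial}
If $f(0)=f_0\in BV(U)$, then $\|W(0)\|_1\lesssim\|f_0\|_{BV}+M$.
\end{lemma}

\begin{proof}
The layer $U_{4\e}$ contributes at most $CM$, by \eqref{crude}. For $p\in U\setminus U_{4\e}$ and $|q|<2\e$, the segment from $p$ to $p+q$ stays at distance at least $2\e$ from $\gamma$. Hence $\int_{U\setminus U_{4\e}}|f_0(p+q)-f_0(p)|\ud p\le|q|\,\|f_0\|_{BV}$, as one sees by mollifying $f_0$. Multiply by $\e^{-7}$ and integrate over $|q|<2\e$.
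\end{proof}

\section{Nonlinear Estimates}

It remains to estimate $J$. For a function $f$ on $[0,T]\times\bar U$ set
\[
R(t,p,p_*):=\Gamma(f)(t,p)-\Gamma(f)(t,p_*)+\nu[f](t,p)\,(f-f_*).
\]
If $f\ge0$ is a solution, then $\nu[f]\ge0$, and so $J_+\le|R|$ almost everywhere.

\begin{lemma}\label{collision}
If $|f|\le Me^{-\vartheta|v|^2}$, then for all $t\in[0,T]$ and $x\in\bar\Omega$,
\[
\int_{\R^3}\int_UK_t\,|R|\ud p_*\ud v\lesssim M\int_{\R^3}W(t,x,v)\ud v+M^2 .
\]
\end{lemma}

\begin{proof}
Write $v_*=v+k$. The kernel $K_t$ depends on the velocities only through $k$, and $|k|<4\e$ on its support. Fix $t,x,x_*,k$ and put
\[
h=f(t,x,\cdot),\qquad h_*=f(t,x_*,\cdot+k),\qquad\Delta=|h-h_*|+M|k|w .
\]
By \eqref{crude} it suffices to show that $\int|R|\ud v\lesssim M\int\Delta\ud v$.

The collision law commutes with translations of the velocities, so
\begin{multline*}
R=\iint B\Big[\sqrt{\mu(u)}\,h(u')h(v')-\sqrt{\mu(u+k)}\,h_*(u')h_*(v')\Big]\ud\omega\ud u\\
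-h_*(v)\iint B\Big[\sqrt{\mu(u)}\,h(u)-\sqrt{\mu(u+k)}\,h_*(u)\Big]\ud\omega\ud u .
\end{multline*}
We have $|h|+|h_*|\lesssim Mw$ and $|\sqrt{\mu(u+k)}-\sqrt{\mu(u)}|\lesssim|k|w(u)$. With $b=|v-u|^\kappa|\cos\alpha|$, it follows that
\[
|R|\lesssim M\iint b\,w(u)\big[w(u')\Delta(v')+\Delta(u')w(v')+\Delta(u)w(v)\big]\ud\omega\ud u .
\]
Integrate in $v$. The third term gives at most $CM\int\Delta$, since $b\lesssim\langle u\rangle\lv$. In the first two we change variables by $(u,v)\mapsto(u',v')$, which for fixed $\omega$ is an orthogonal involution preserving $b$. We are left to check that
\begin{equation}\label{two}
\sup_v\iint b\,w(u')w(u)\ud\omega\ud u<\infty,\qquad\sup_u\iint b\,w(u')w(v)\ud\omega\ud v<\infty .
\end{equation}
The first bound holds because $b\le(|v-u||\cos\alpha|)^\kappa=|u'-u|^\kappa\lesssim\langle u\rangle\langle u'\rangle$. For the second, $|u'-v|=|v-u|\sin\alpha$ gives $w(u')w(v)\le w(v)^{1/2}e^{-\vartheta|v-u|^2\sin^2\alpha/8}$, and
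\[
\int_{\Sph}b\,e^{-\vartheta|v-u|^2\sin^2\alpha/8}\ud\omega=2\pi|v-u|^\kappa\int_0^1e^{-\vartheta|v-u|^2s/8}\ud s\lesssim1 .
\]
This proves \eqref{two}.
\end{proof}

\begin{proposition}\label{apriori}
Let $f$ be a solution on $[0,T]$ with $0\le f\le Me^{-\vartheta|v|^2}$ and $f(0)=f_0\in BV(U)$. Then $f_\gamma$ has locally bounded variation on $(0,T)\times(\gamma\setminus\gamma_0)$, and
\[
\sup_{0\le t\le T}\|f(t)\|_{BV}+|\sigma|\big((0,T)\times\gamma\big)+\int_0^T|\sigma_t|(\gamma)\ud t\ \lesssim\ \Lambda:=e^{CMT}\big(\|f_0\|_{BV}+M\big).
\]
\end{proposition}

\begin{proof}
\textit{Bound on $W$:} Since $|u'|^2+|v'|^2=|u|^2+|v|^2$, condition \eqref{standing} holds with $N=CM^2$. Fix $\delta$ so that $C\delta\le\frac12$ in Proposition \ref{trace}. Insert that proposition and Lemmas \ref{initial} and \ref{collision} in Lemma \ref{doubling}. All terms are finite by \eqref{crude}, so the outgoing term on the right can be absorbed. As $\phi\ge\delta$, we obtain
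\[
\|W(t)\|_1+\int_0^t|W|_{\gamma_+,1}\lesssim\|f_0\|_{BV}+M+tM^2+(1+M)\int_0^t\|W\|_1 .
\]
Gronwall's inequality, $tM\le e^{Mt}$, and one more use of Proposition \ref{trace} yield
\begin{equation}\label{uniform}
\sup_{0\le t\le T}\|W(t)\|_1+\int_0^T|W|_{\gamma,1}\lesssim\Lambda,\qquad\text{uniformly in }\e .
\end{equation}

\textit{The bulk:} For each $t$ we have $f^\e(t)\to f(t)$ in $L^1_{loc}(U)$ as $\e\to0$, and $\int_{d>\e}|\nabla_{x,v}f^\e(t)|\lesssim\Lambda$ by \eqref{moll_bulk}. Hence $\int_Uf(t)\operatorname{div}\varphi\lesssim\Lambda$ for $\varphi\in C^1_c(U;\R^6)$ with $|\varphi|\le1$. Since also $\|f(t)\|_1\lesssim M$, we get $\|f(t)\|_{BV}\lesssim\Lambda$.

\textit{The boundary:} Let $\Sigma$ be a compact subset of $(0,T)\times(\gamma\setminus\gamma_0)$. By \eqref{uniform}, $W$ is bounded in $L^1(\Sigma)$ uniformly in $\e$. By \eqref{moll_bdry} and \eqref{moll_trace}, $f^\e_\gamma\to f_\gamma$ in $L^1(\Sigma)$, and the first derivatives of $f^\e_\gamma$ are bounded in $L^1(\Sigma)$. So $f_\gamma$ has locally bounded variation, and these derivatives converge to those of $f_\gamma$, weakly as measures on $(0,T)\times(\gamma\setminus\gamma_0)$.

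To identify the normal derivative, note that $\nabla_\tau f^\e_\gamma$ equals the tangential part of $\nabla_xf^\e(t,p^\e)$ up to $O(\e W)$. Thus $Df^\e=(Df)^\e$ gives, on $\Sigma$,
\begin{equation}\label{normal_e}
\nabla_xf^\e(t,p^\e)=\nabla_\tau f^\e_\gamma+\frac na\big\{(Df)^\e(t,p^\e)-\p_tf^\e_\gamma-v\cdot\nabla_\tau f^\e_\gamma\big\}+O_\Sigma(\e W).
\end{equation}
As in the proof of Lemma \ref{mollify},
\[
\big|(Df)^\e(t,p^\e)-\Gamma(f_\gamma)(t,p)\big|\lesssim\e\int_UK_t|R|\ud p_*+\e M\lv W .
\]
The right side tends to zero in $L^1(\Sigma)$. This follows from Lemma \ref{collision} and the bound
\[
\e\int_0^T\!\!\int_\gamma W\ud S_x\ud v\ud t\lesssim\sqrt\e\,(\Lambda+M),
\]
for which we use \eqref{uniform} where $|a|>\sqrt\e$, and \eqref{crude}, \eqref{slab} where $|a|\le\sqrt\e$. Comparing \eqref{normal_e} with \eqref{normal}, we conclude that
\[
\nabla_{x,v}f^\e(t,p^\e)\ud\gamma\ud t\rightharpoonup\sigma\qquad\text{on }(0,T)\times(\gamma\setminus\gamma_0).
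\]
The measures on the left have total variation at most $C\Lambda$ on all of $(0,T)\times\gamma$, by \eqref{moll_bdry} and \eqref{uniform}. By lower semicontinuity, so does $\sigma$.

Finally, take a sequence $\e\to0$ and let $\ell(t)=\liminf|W(t)|_{\gamma,1}$. Fatou's lemma gives $\int_0^T\ell\lesssim\Lambda$. Whenever $\ell(t)<\infty$, \eqref{moll_bdry} and \eqref{moll_trace}, along a subsequence realizing $\ell(t)$, show that $\sigma_t$ is a measure with $|\sigma_t|(\gamma)\lesssim\ell(t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and Remark \ref{slices}}]
Let $\vartheta=\theta/4$. The Appendix provides a solution on $[0,T]$, with $T=c/(1+M_0)\le1$, such that $0\le f\le Me^{-\vartheta|v|^2}$ and $M=CM_0$. Since $MT\lesssim1$, Proposition \ref{apriori} gives all the assertions.
\end{proof}

\section*{Appendix. Local Existence}

We construct the solution used above. Let $\vartheta=\theta/4$, $\lambda\ge1$ and $T=\vartheta/\lambda$. On $[0,T]\times\bar U$ define
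\[
\Psi(t,x,v):=\phi(x,-v)\exp\big(\lambda t\lv^2-2\vartheta|v|^2\big)\le3e^{-\vartheta|v|^2}.
\]
By \eqref{small}, $z[\Psi]\lesssim\delta$. On $\gamma_-\cup\gamma_0$ we have $\Psi\ge\mu^{1/4}e^{-2\vartheta|v|^2}\ge\sqrt\mu$, because $2\vartheta<\frac18$. We may therefore fix $\delta$ so small that
\begin{equation}\label{A1}
\sqrt\mu\,z[\Psi]\le\tfrac12\Psi\qquad\text{on }\gamma_-\cup\gamma_0 .
\end{equation}
By Lemma \ref{weight}, $D\Psi\ge(\lambda\lv^2-C)\Psi$ along every characteristic. Also $|u'|^2+|v'|^2\ge|v|^2$ and $\delta\le\phi\le2$ give $\Psi(u')\Psi(v')\lesssim\Psi(v)$. So for all large $\lambda$, with $C$ independent of $\lambda$,
\begin{equation}\label{A2}
D\Psi\ge\tfrac\lambda2\lv\Psi,\qquad\Gg(\Psi,\Psi)+\nu[\Psi]\Psi\le C\lv\Psi .
\end{equation}

Choose a Borel representative of $f_0$ with $0\le f_0\le M_0e^{-\theta|v|^2}$ on $\bar U$. Then $f_0\le A\Psi(0)$ with $A=M_0/\delta$. The Borel functions $h$ with $0\le h\le A\Psi$ on $[0,T]\times\bar U$ form a complete metric space for the norm $\|h\|_\Psi=\sup|h|/\Psi$. For such $h$, define $f=\mathcal Th\ge0$ by
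\[
Df+\nu[h]f=\Gg(h,h),\qquad f(0)=f_0,\qquad f=\sqrt\mu\,z[h]\ \text{ on }\gamma_-\cup\gamma_0\text{ for }t>0 .
\]
That is, we follow the characteristic through $(t,p)$ backward until it first reaches time $0$ or $\gamma_-\cup\gamma_0$, and solve this linear ordinary differential equation from that starting point.

Suppose that $Dg+\nu g=H$ on such a segment, with $\nu\ge0$ and $|H|\le L\,D\Psi$, and that $|g|\le L\Psi$ at the starting point. Then $|g|\le L\Psi$ on the whole segment, by integration. With \eqref{A1} and \eqref{A2}, this gives $\|\mathcal Th\|_\Psi\le\max\{A,\,CA^2/\lambda\}$, which is $A$ once $\lambda\ge CA$. The difference $g=\mathcal Th_1-\mathcal Th_2$ vanishes at time $0$ and satisfies
\[
Dg+\nu[h_1]g=\Gg(h_1-h_2,h_1)+\Gg(h_2,h_1-h_2)-\nu[h_1-h_2]\,\mathcal Th_2 ,
\]
with $g=\sqrt\mu\,z[h_1-h_2]$ on $\gamma_-\cup\gamma_0$. In the same way we get
\[
\|\mathcal Th_1-\mathcal Th_2\|_\Psi\le\max\{\tfrac12,\,CA/\lambda\}\,\|h_1-h_2\|_\Psi .
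\]
Take $\lambda=C'(1+M_0)$ with $C'$ large. Then $\mathcal T$ is a contraction. Its fixed point $f$ is admissible, since almost every characteristic avoids $\gamma_0$ and $\{0\}\times\gamma$. Hence $f$ is a solution on $[0,\vartheta/\lambda]$ with $f(0)=f_0$ and $0\le f\le3Ae^{-\vartheta|v|^2}$. \qed

\end{document}
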